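# Sign-Free Auxiliary-Field Monte Carlo for Frustrated Quantum Spin and Boson Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an auxiliary-field Monte Carlo method without a sign problem for frustrated XY and XYZ magnets in a transverse field. The graph, the temperature and the signs of the exchange perpendicular to the field are arbitrary. The exchange along the field must be ferromagnetic or zero, and the field must be at least the factorizing field. These models are not stoquastic in any orthonormal product basis. Positivity comes instead from a non-unitary single-site transformation. The threshold is optimal in the worst case: the ground energy problem is in AM and StoqMA-hard at or above the factorizing field, and QMA-complete if the field may fall any fixed fraction below it. The method also covers hard-core bosons with frustrated hopping at sufficiently negative chemical potential.

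## I. Introduction

Quantum Monte Carlo (QMC) can treat large spin and boson systems when its weights are nonnegative. The usual guarantee is a basis in which the Hamiltonian is *stoquastic*, with real nonpositive off-diagonal elements. Frustrated exchange in more than one spin component generally destroys this property.

Ulmke and Scalettar [1] decoupled the bonds of a spin system with auxiliary Ising variables, so that each weight becomes a product of traces of $2\times2$ matrices. The weights are positive for the transverse Ising model with arbitrary couplings. Once a second spin component was coupled, they found a severe sign problem.

Later work has enlarged the sign-free class in several ways. One can search for a stoquastic basis among on-site unitaries [2], optimize such unitaries numerically [3], or use dimer bases on special lattices [4]. Stoquasticity can be relaxed to the vanishing of geometric phases [5]. Yu, Wei and Li [6] obtain positive auxiliary-field weights for frustrated soft-core bosons, such as a two-flavor model, from time-reversal symmetry or reflection positivity. For frustrated magnets above saturation, the average sign is known to recover as $T\to0$ [7], and cluster expansions handle sufficiently weak interactions [8]. To our knowledge, none of these gives a sign-free method at all temperatures for the anisotropic XY antiferromagnet on, say, the triangular lattice.

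In this paper we give such a method on every graph, down to an explicit field, and prove that this field cannot be lowered in general. For ferromagnets the threshold is the known factorizing field, at which the ground states are product states [9].

Several ingredients are borrowed. Similarity transformations between XY chains and stochastic generators are familiar from kinetic Ising and reaction–diffusion models [10], as is the fact that one-way pair terms do not change a spectrum [11]. A single-site similarity was recently used in QMC in the opposite direction, to make a non-Hermitian Ising model Hermitian [12]. Continuous-time auxiliary fields come from fermion QMC [13]. Our hardness proofs follow the block-gadget method of Refs. [14,15]. The new results are the removal of the sign problem of frustration and the exact threshold.

Section II derives the algorithm and its estimators, and then proves that the covered models are not stoquastic and that the threshold is sharp. Section III treats hard-core bosons. All results are analytical.

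## II. Transverse Field XYZ Model

### A. Hamiltonian and Algorithm

Let $X_i,Y_i,Z_i$ be Pauli matrices on the $N$ sites of a graph, and let

$$
H=-\sum_{\langle ij\rangle}\left(J^z_{ij}Z_iZ_j+J^y_{ij}Y_iY_j+J^x_{ij}X_iX_j\right)-\sum_i\left(B_iX_i+g_iZ_i\right).\tag{1}
$$

Our main example is the family

$$
J^z_{ij}=J_{ij},\quad J^y_{ij}=\gamma J_{ij},\quad J^x_{ij}=\Delta|J_{ij}|,\quad g_i=0,\qquad 0\le\Delta\le\gamma\le1,\tag{2}
$$

with arbitrary real $J_{ij}$. The case $\gamma=\Delta=0$ is the transverse Ising model of Ref. [1], and $\Delta=0$ is the anisotropic XY model. A cycle is *frustrated* if the product of its $J_{ij}$ is negative. We define the factorizing field by

$$
B_i^{f}=f\sum_j|J_{ij}|,\qquad f=\sqrt{(1-\Delta)(\gamma-\Delta)} .\tag{3}
$$

We keep this name for frustrated couplings, although the ground state then need not factorize.

We work in the $Z$ basis and use the real matrix $W=iY=ZX$, so that $Y_iY_j=-W_iW_j$. Choose real numbers $\theta_i$ and put

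$$
R=\prod_ie^{-\theta_iX_i/2},\qquad c_i=\cosh\theta_i,\qquad \xi_i=\tanh\theta_i .
$$

Since $X$ anticommutes with $Z$ and $W$, and $XZ=-W$, $XW=-Z$,

$$
RZ_iR^{-1}=c_i(Z_i+\xi_iW_i),\qquad RW_iR^{-1}=c_i(W_i+\xi_iZ_i),\qquad RX_iR^{-1}=X_i .\tag{4}
$$

The operator $\tilde H=RHR^{-1}$ is generally not Hermitian, but it has the same partition function $\mathcal Z$ as $H$. It reads

$$
\begin{aligned}
-\tilde H={}&\sum_{\langle ij\rangle}\left(A_{ij}Z_iZ_j+C_{ij}W_iZ_j+C_{ji}Z_iW_j+D_{ij}W_iW_j+J^x_{ij}X_iX_j\right)\\
&+\sum_i\left[B_iX_i+g_ic_i(Z_i+\xi_iW_i)\right],
\end{aligned}\tag{5}
$$

where

$$
A_{ij}=c_ic_j(J^z_{ij}-\xi_i\xi_jJ^y_{ij}),\quad
C_{ij}=c_ic_j(\xi_iJ^z_{ij}-\xi_jJ^y_{ij}),\quad
D_{ij}=c_ic_j(\xi_i\xi_jJ^z_{ij}-J^y_{ij}).
$$

The transformation trades the double spin flips $W_iW_j$ for single flips $W_iZ_j$. The transverse field can compensate the sign of a single flip, but not that of a double flip.

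Next we decouple the bonds. For $q\in\{Z,W\}$ define a partner $\bar q$ by $\bar Z=1$ and $\bar W=X$. Fix $0<\eta\le1$. For $\sigma=\pm1$ the matrices

$$
1+\eta\sigma Z=\begin{pmatrix}1+\eta\sigma&0\\0&1-\eta\sigma\end{pmatrix},\qquad
X+\eta\sigma W=\begin{pmatrix}0&1+\eta\sigma\\1-\eta\sigma&0\end{pmatrix}
$$

have nonnegative entries. For any real $K$,

$$
K\,q_iq'_j=\frac{|K|}{2\eta^2}\sum_{\sigma=\pm1}\left(\bar q_i+\eta\sigma q_i\right)\left(\bar q'_j+\eta\sigma\,\mathrm{sgn}(K)\,q'_j\right)-\frac{|K|}{\eta^2}\,\bar q_i\bar q'_j ,\tag{6}
$$

because the terms linear in $\sigma$ cancel. Apply Eq. (6) to the first four bond terms of Eq. (5). The subtracted term is a constant for $ZZ$, lowers the transverse field for $WZ$ and $ZW$, and lowers $J^x$ for $WW$. Hence

$$
-\tilde H=-\Omega+\sum_iT_i+\mathcal V,\qquad \mathcal V=\sum_\alpha r_\alpha\,M_{\alpha,i}M_{\alpha,j},\tag{7}
$$

with

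$$
\Omega=\eta^{-2}\sum_{\langle ij\rangle}|A_{ij}|,\qquad
T_i=b_iX_i+g_ic_i(Z_i+\xi_iW_i),\qquad
b_i=B_i-\eta^{-2}\sum_j|C_{ij}| .
$$

A *vertex type* $\alpha$ consists of a bond $\langle ij\rangle$, one of the four terms, and a value of $\sigma$. Its rate is $r_\alpha=|K|/2\eta^2$. Each bond has one more type, $X_iX_j$, with rate $J^x_{ij}-|D_{ij}|/\eta^2$. Types of rate zero are discarded.

All $M_{\alpha,i}$ are nonnegative matrices. The rates and the off-diagonal elements of $T_i$ are nonnegative provided that

$$
J^x_{ij}\ge|D_{ij}|/\eta^2\qquad\text{and}\qquad b_i\ge|g_ic_i\xi_i|\tag{8}
$$

on all bonds and sites. In that case $e^{\tau T_i}$ is also a nonnegative matrix for $\tau\ge0$.

The Dyson series in $\mathcal V$ converges absolutely, and each of its terms factorizes over the sites:

$$
\mathcal Z=e^{-\beta\Omega}\sum_{n\ge0}\ \sum_{\alpha_1,\dots,\alpha_n}\ \int_{0<\tau_1<\dots<\tau_n<\beta}\!d^n\tau\;w,\qquad
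w=\prod_{k=1}^nr_{\alpha_k}\prod_{i=1}^N\mathrm{Tr}\,\mathcal A_i .\tag{9}
$$

If the vertices touching site $i$ have times $\tau'_1<\dots<\tau'_{n_i}$ and matrices $M_1,\dots,M_{n_i}$, then

$$
\mathcal A_i=e^{(\beta-\tau'_{n_i})T_i}M_{n_i}\cdots e^{(\tau'_2-\tau'_1)T_i}M_1\,e^{\tau'_1T_i}.
$$

Under condition (8), every factor is nonnegative, so $w\ge0$.

For the family (2) with $\gamma<1$, take $\eta=1$ and

$$
\xi_i=\xi=\sqrt{\frac{\gamma-\Delta}{1-\Delta}},\qquad\text{so that}\qquad c_i^{-2}=\frac{1-\gamma}{1-\Delta},\qquad f=(1-\Delta)\xi .
$$

Substitution gives

$$
A_{ij}=(1+\gamma-\Delta)J_{ij},\qquad C_{ij}=fJ_{ij},\qquad D_{ij}=-\Delta J_{ij}.\tag{10}
$$

The first inequality in (8) holds with equality, and the second becomes $B_i\ge B_i^f$. We have proved the following.

**Theorem 1.** *If condition (8) holds for some $\theta_i$ and $\eta$, then Eq. (9) is an exact expansion with nonnegative weights at every temperature. In particular, the family (2) with $\gamma<1$ has no sign problem, on any graph and for any signs of the $J_{ij}$, whenever $B_i\ge B_i^f$ at every site.*

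For example, the anisotropic XY antiferromagnet is sign-free for $B\ge6\sqrt\gamma\,|J|$ on the triangular lattice and for $B\ge4\sqrt\gamma\,|J|$ on the kagome lattice. At $\gamma=0$ we recover the positivity found in Ref. [1], now without Trotter error. The case $\gamma=1$ is treated in Sec. III.

The theorem extends to spin $S$, with matrices of dimension $2S+1$. Replace $X,W,Z$ by $S^x/S$, $iS^y/S$, $S^z/S$ and take $R=\prod_ie^{-\theta_iS^x_i}$. Equation (4) still holds, and $1\pm Z$ and $X\pm W$ remain nonnegative.

For sampling, it is useful to have strictly positive weights. We call the parameters *interior* if (8) holds with $\eta<1$ and $b'_i:=b_i-|g_ic_i\xi_i|>0$. For the family (2), this can be arranged whenever $\gamma<1$ and all $B_i>B^f_i$:

- If $\Delta=0$, then $D_{ij}=0$, and we take $\eta$ close to 1.
- If $\Delta>0$, we first increase $\xi$ slightly. This lowers $|D_{ij}|$, because $D_{ij}/J_{ij}=-1+(1-\gamma)/(1-\xi^2)$. We then take $\eta$ close to 1.

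Entrywise, each vertex matrix is at least $(1-\eta)$ times $1$ or $X$, and $e^{\tau T_i}\ge e^{-\tau|g_ic_i|}e^{\tau b'_iX}$. These lower bounds commute with each other, so

$$
\mathrm{Tr}\,\mathcal A_i\ge2(1-\eta)^{n_i}e^{-\beta|g_ic_i|}\sinh(\beta b'_i)>0 .\tag{11}
$$

Let $\Gamma=\sum_\alpha r_\alpha$. For a move on the bond $\langle ij\rangle$, let $p$ be the ratio of the new to the old value of $\mathrm{Tr}\,\mathcal A_i\,\mathrm{Tr}\,\mathcal A_j$. For interior parameters the algorithm is:

1. Start with no vertices. For each site, keep the factors of $\mathcal A_i$ and their partial products in a balanced binary tree ordered by time.
2. With probability $1/2$, propose a new vertex of type $\alpha$, chosen with probability $r_\alpha/\Gamma$, at a uniformly random time. Accept with probability $\min\{1,\beta\Gamma p/(n+1)\}$.
3. Otherwise, if $n>0$, propose to delete a uniformly chosen vertex. Accept with probability $\min\{1,np/\beta\Gamma\}$.
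4. Return to step 2.

Steps 2 and 3 satisfy detailed balance with respect to $w$. By Eq. (11), the empty configuration can be reached from every configuration, so the chain is irreducible. A move costs $O(\log(n+2))$ products of nonnegative $2\times2$ matrices, and no matrix is inverted.

Rescaling $\mathcal V$ in Eq. (9) and differentiating gives the mean number of vertices:

$$
\langle n\rangle_w=\beta\,\langle R^{-1}\mathcal VR\rangle_H\le4e^{2\max_i|\theta_i|}\,\beta\Gamma .
$$

Here we used $\|M_{\alpha,i}\|\le2$ and the condition number $e^{|\theta_i|}$ of $e^{-\theta_iX_i/2}$. On a lattice with fixed couplings, a sweep therefore costs $O(\beta N)$ operations up to a logarithm.

### B. Observables

For a single-site operator $O$, put $\tilde O=ROR^{-1}$, which is given by Eq. (4). Let $\mathcal A_i[\tilde O,\tau]$ be the product $\mathcal A_i$ with $\tilde O$ inserted at time $\tau$. We conjugate by $R$ under the trace and expand as in Eq. (9). For $i\ne j$ this gives

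$$
\langle O_i(\tau)O'_j(0)\rangle_H=\left\langle\frac{\mathrm{Tr}\,\mathcal A_i[\tilde O,\tau]}{\mathrm{Tr}\,\mathcal A_i}\;\frac{\mathrm{Tr}\,\mathcal A_j[\tilde O',0]}{\mathrm{Tr}\,\mathcal A_j}\right\rangle_w .\tag{12}
$$

For $i=j$, both operators are inserted in one trace. Magnetizations use a single insertion, and susceptibilities follow by integration over $\tau$. All spin components are accessible.

For interior parameters no denominator vanishes, so these estimators are unbiased. They also have finite moments of all orders. Each numerator is at most a constant times $2^{n_i}$, so by Eq. (11) an estimator is at most a constant times $z^n$ for some fixed $z$. Moreover, for every $z>0$,

$$
\langle z^n\rangle_w=\mathcal Z^{-1}e^{-\beta\Omega}\,\mathrm{Tr}\,e^{\beta(\sum_iT_i+z\mathcal V)}<\infty .
$$

### C. Results

#### 1. Absence of a stoquastic product basis

We first show that unitary changes of the local basis cannot reproduce Theorem 1.

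**Proposition 2.** *In the family (2), let $\Delta<\gamma$, and suppose that some frustrated cycle has $B_i\neq0$ at all its sites. Then no product of single-site unitaries makes $H$ stoquastic.*

*Proof.* Suppose one does. It selects at each site an orthonormal frame $e^1_i,e^2_i,e^3_i$, with quantization axis $e_i^3$. For a bond of the cycle, put $G=\mathrm{diag}(\Delta|J|,\gamma J,J)$ in the axes $x,y,z$. Then $G^{\mu\nu}=e_i^\mu\cdot Ge_j^\nu$ is the coefficient of $\sigma^\mu_i\sigma^\nu_j$ in $-H$.

A real Hamiltonian contains no Pauli string with exactly one factor $\sigma^2$. Hence

$$
e^2_i\perp\hat x,\qquad Ge^2_j=G^{22}e^2_i,\qquad Ge^2_i=G^{22}e_j^2 .
$$

The double-flip elements of $-H$ are $G^{11}\pm G^{22}$, so $G^{11}\ge|G^{22}|$.

If $\gamma<1$, then $e_i^2$ is an eigenvector of $G^2$ in the $yz$ plane. It is therefore $\pm\hat y$ along the whole cycle, or $\pm\hat z$ along the whole cycle. The second case is impossible, since it gives $|G^{22}|=|J|$ and $|G^{11}|\le\gamma|J|$. If $\gamma=1$, all $e^2_i$ on the cycle agree up to sign.

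In either case $|G^{22}|=\gamma|J|$, and all $e^1_i$ lie in the plane spanned by $\hat x$ and a common unit vector $\hat n\perp\hat x$ with $G\hat n=J\hat n$. Thus

$$
J(\hat n\cdot e^1_i)(\hat n\cdot e^1_j)+\Delta|J|(\hat x\cdot e^1_i)(\hat x\cdot e^1_j)\ge\gamma|J| .
$$

Since $\Delta<\gamma$, the first term is positive. Multiplying these terms around the cycle gives $\prod J_{ij}>0$, a contradiction. ∎

The weaker criterion of vanishing geometric phase [5] also fails in both natural bases when $B_i>0$. In the $Z$ basis, one double flip on each bond has amplitude $(\Delta-\gamma)|J|<0$ in $-H$, and it closes a loop with two positive single flips. In the $X$ basis, moving one reversed spin around a frustrated cycle gives a negative product of amplitudes.

The sign-free region is not confined to the polarized phase. Take the square-lattice antiferromagnet with first- and second-neighbor couplings $0<|J_2|<|J_1|/2$. Its two classical Néel states satisfy the Peierls condition, so Néel order persists at low temperature for all sufficiently small $\gamma$, $\Delta$ and $B$ [16]. Since $B^f\to0$ as $\gamma\to0$, for small $\gamma$ the sign-free region extends from this ordered phase to infinite field.

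#### 2. Optimality of the threshold

Fix rational numbers $0\le\Delta<\gamma<1$, so that $0<\xi<1$. For $\kappa\ge0$, define the problem $\mathrm{GE}(\kappa)$ as follows. The input is a Hamiltonian of the family (2) with $B_i\ge\kappa B^f_i$, together with two numbers satisfying $E_+-E_-\ge1/\mathrm{poly}(N)$. All numbers have polynomial magnitude and bit length. The task is to decide whether the ground energy obeys $E_g\le E_-$ or $E_g\ge E_+$.

Recall that QMA is the class of general local Hamiltonian problems, and StoqMA is that of stoquastic ones. The classical class AM contains StoqMA [17] and is not expected to contain QMA.

**Theorem 3.**

*(a) $\mathrm{GE}(1)$ is in AM.*

*(b) $\mathrm{GE}(1)$ is StoqMA-hard.*

*(c) For every fixed $\kappa<1$, $\mathrm{GE}(\kappa)$ is QMA-complete, even if all $J_{ij}\le0$.*

*Proof of (a).* We follow Ref. [17], whose counting argument does not need a symmetric matrix. By Eqs. (7) and (10), $\tilde H$ has nonpositive off-diagonal elements. Choose a polynomially bounded $E_*\ge\|H\|+|E_+|+1$ such that $Q=E_*-\tilde H$ has nonnegative entries. Since $Q$ is similar to the positive operator $E_*-H$,

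$$
(E_*-E_g)^L\le\mathrm{Tr}\,Q^L\le2^N(E_*-E_g)^L .
$$

For a polynomially large $L$, the lower bound in the case $E_g\le E_-$ exceeds the upper bound in the case $E_g\ge E_+$ by a factor of 16.

Now $\mathrm{Tr}\,Q^L$ is a sum of $2^{NL}$ nonnegative, efficiently computable path weights. Rounding each to an integer multiple of $2^{-NL-2}$ changes the sum by at most $1/4$. After rescaling, the sum is the size of a set recognizable in polynomial time. The Goldwasser–Sipser protocol [18], which certifies a lower bound on such a size up to a factor of two, distinguishes the two cases. ∎

Parts (b) and (c) use a chain of $m\ge2$ spins at the factorizing field as one effective spin. Its bond operator is

$$
h=(1+\gamma-\Delta)-(Z_1Z_2+\gamma Y_1Y_2+\Delta X_1X_2)-f(X_1+X_2).
$$

**Lemma 4.** *The operator $h_m=\sum_{j=1}^{m-1}h_{j,j+1}$ is nonnegative, has a two-dimensional kernel, and has gap at least*

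$$
\epsilon_m=2(1-\Delta)\left(\frac{1-\xi}{1+\xi}\right)^m .
$$

*The kernel can be identified with a qubit so that the operators of the first site project to*

$$
Z_1\to\sqrt\rho\,Z,\qquad Y_1\to\sqrt\rho\,\xi^{m-1}Y,\qquad X_1\to x_0+x_1X,\tag{13}
$$

*where $\rho=(1-\xi^2)/(1-\xi^{2m})$, $x_1=\rho\,\xi^{m-1}$ and $x_0=\xi-x_1\xi^m\in[0,1]$.*

*Proof.* Let $|\pm\rangle$ be the eigenstates of $X$. On the pairs of states $(|{+-}\rangle,|{-+}\rangle)$ and $(|{++}\rangle,|{--}\rangle)$, the operator $h$ acts as

$$
(1+\gamma)\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
\qquad\text{and}\qquad
(1-\Delta)\begin{pmatrix}(1-\xi)^2&\xi^2-1\\ \xi^2-1&(1+\xi)^2\end{pmatrix}.
$$

Both matrices have rank one, with nonzero eigenvalue at least $2(1-\Delta)$. The kernel of $h$ is spanned by $u\otimes u$ and $v\otimes v$, where

$$
u,v=\left(\sqrt{1+\xi}\,|+\rangle\pm\sqrt{1-\xi}\,|-\rangle\right)/\sqrt2 .
$$

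The kernel of $h_m$ is therefore spanned by $u^{\otimes m}$ and $v^{\otimes m}$.

Let $S$ be the matrix with columns $u,v$. Its singular values are $\sqrt{1\pm\xi}$. Write $\psi=S^{\otimes m}\phi$. Let $\Pi_j$ project on basis strings that differ at positions $j$ and $j+1$, and let $\Pi\le\sum_j\Pi_j$ project on nonconstant strings. Since $\ker h_{j,j+1}=S^{\otimes m}\ker\Pi_j$,

$$
\langle\psi|h_{j,j+1}|\psi\rangle\ge2(1-\Delta)(1-\xi)^m\|\Pi_j\phi\|^2 .
$$

Also, $\mathrm{dist}(\psi,\ker h_m)^2\le(1+\xi)^m\|\Pi\phi\|^2$. Summing over $j$ proves the gap bound.

Finally, put $s=\sqrt{1-\xi^2}$. The matrices of $1,X,Z,W$ between the vectors $u,v$ are, in this order,

$$
\begin{pmatrix}1&\xi\\\xi&1\end{pmatrix},\quad
\begin{pmatrix}\xi&1\\1&\xi\end{pmatrix},\quad
\begin{pmatrix}s&0\\0&-s\end{pmatrix},\quad
\begin{pmatrix}0&s\\-s&0\end{pmatrix}.
$$

Map $u^{\otimes m},v^{\otimes m}$ to the single-qubit vectors $u,v$ with $\xi$ replaced by $\xi^m$. This is an isometry. The matrices of $X_1,Z_1,W_1$ between $u^{\otimes m}$ and $v^{\otimes m}$ are those above, with off-diagonal entries multiplied by $\xi^{m-1}$. Comparing them with the single-qubit matrices at $\xi^m$ gives Eq. (13). ∎

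*Proof of (b) and (c).* Take one chain with Hamiltonian $\Lambda h_m$ for each target qubit $k$. Join the first sites of chains $k$ and $l$ by a bond of type (2) with coupling $J_{kl}$, and add a field $\delta_k$ to the first site of chain $k$. Call these added terms $H_1$, and put $\Sigma_k=\sum_l|J_{kl}|$. Up to a constant, the total Hamiltonian belongs to the family (2). It satisfies

$$
B_i-B_i^f=\delta_k-f\Sigma_k\tag{14}
$$

on the first site of chain $k$, and $B_i=B_i^f$ on all other sites.

By Lemma 4, the projection of $H_1$ on the kernel of the chains is, up to a known constant,

$$
\begin{aligned}
H_{\rm eff}={}&-\sum_{\langle kl\rangle}\left[\rho J_{kl}\left(Z_kZ_l+\gamma\xi^{2m-2}Y_kY_l\right)+\Delta x_1^2|J_{kl}|X_kX_l\right]\\
&-\sum_kx_1\left(\delta_k+\Delta x_0\Sigma_k\right)X_k .
\end{aligned}\tag{15}
$$

The projection lemma [19] states that, for $\Lambda\epsilon_m>2\|H_1\|$, the full and projected ground energies differ by at most $\|H_1\|^2/(\Lambda\epsilon_m-2\|H_1\|)$. If $m$ is at most logarithmic and $\|H_1\|$ is polynomial, a polynomial $\Lambda$ gives any required inverse-polynomial accuracy. Irrational fields are rounded upward with exponentially small error.

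For (c), take $m=2$, $J_{kl}\le0$ and $\delta_k=-\Delta x_0\Sigma_k$. Then

$$
H_{\rm eff}=\rho\sum_{\langle kl\rangle}|J_{kl}|\left(Z_kZ_l+\gamma\xi^2\,Y_kY_l-\Delta\rho\xi^2\,X_kX_l\right).
$$

Piddock and Montanaro [14, Theorem 2] proved that the ground energy problem for a fixed XYZ interaction with nonnegative weights is QMA-complete if all pairwise sums of its three coefficients are positive. This holds here, because $\Delta\rho<\gamma<1$.

By Eq. (14), the field on a first site is short of $B_i^f\ge f\Lambda$ by at most $2\Sigma_k$. Thus $B_i\ge\kappa B_i^f$ as soon as $\Lambda\ge2\max_k\Sigma_k/[(1-\kappa)f]$. Conjugating the second site of every chain by $X$ makes the strong bonds antiferromagnetic too. Membership in QMA holds for all local Hamiltonians [19].

For (b), we use the StoqMA-completeness of the transverse Ising model [20]. We may write the target as

$$
H'=-\sum_{\langle kl\rangle}J'_{kl}Z_kZ_l-\sum_kB'_kX_k,\qquad B'_k\ge0 .
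$$

Indeed, the sign of $B'_k$ can be changed by conjugation with $Z_k$, and longitudinal fields can be replaced by couplings to one extra spin with no transverse field.

Choose $J_{kl}=J'_{kl}/\rho$ and $\delta_k=B'_k/x_1+f\Sigma_k$. By Eq. (14), $B_i\ge B^f_i$ everywhere. Equation (15) gives

$$
\|H_{\rm eff}-H'\|\le6\,\xi^{m-1}\sum_{\langle kl\rangle}|J'_{kl}| .
$$

A logarithmic $m$ makes this smaller than a quarter of the promised energy gap. Both $1/x_1$ and $1/\epsilon_m$ then remain polynomial. ∎

Theorem 3 limits every QMC method, not just ours. Suppose that for some $\kappa<1$ one could write $\mathcal Z$, at polynomially large $\beta$ and to within a constant factor, as a sum of nonnegative efficiently computable weights over configurations of polynomial length. Since $e^{-\beta E_g}\le\mathcal Z\le2^Ne^{-\beta E_g}$, the proof of (a) would then give $\mathrm{QMA}\subseteq\mathrm{AM}$.

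## III. The Boson–Hubbard (XXZ) Model

### A. Hamiltonian and Algorithm

Consider hard-core bosons with real hopping amplitudes of arbitrary sign:

$$
H=-\sum_{\langle ij\rangle}t_{ij}\left(a_i^\dagger a_j+a_j^\dagger a_i\right)+\sum_{\langle ij\rangle}V_{ij}\hat n_i\hat n_j-\sum_i\mu_i\hat n_i .\tag{16}
$$

Identify $\hat n_i=(1-X_i)/2$ and $a_i^\dagger=(Z_i+W_i)/2$. Up to a constant, this is Eq. (1) with

$$
J^z_{ij}=J^y_{ij}=J_{ij}=\frac{t_{ij}}2,\qquad J^x_{ij}=-\frac{V_{ij}}4,\qquad B_i=-\frac{\mu_i}2+\sum_j\frac{V_{ij}}4,\qquad g_i=0 .
$$

Here $\gamma=1$, and the transformation of Sec. II becomes singular. In its place we use

$$
\tilde H=H-4\sum_{\langle ij\rangle}\lambda_{ij}\,a_i^\dagger a_j^\dagger ,\tag{17}
$$

with freely chosen real $\lambda_{ij}$. The added terms only raise the particle number, so they cannot contribute to a trace. Therefore $\tilde H$ and $H$ have the same partition function. They also give the same imaginary-time correlations for any product of operators with no net change of particle number, including the one-particle Green function.

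The operator (17) has the form (5), with

$$
A_{ij}=J_{ij}+\lambda_{ij},\qquad C_{ij}=\lambda_{ij},\qquad D_{ij}=\lambda_{ij}-J_{ij}.
$$

The decoupling (6) and the estimators (12) apply, with $\tilde O=O$.

### B. Results

Let $V_{ij}\le0$, and choose $\lambda_{ij}=\mathrm{sgn}(J_{ij})\max\{|J_{ij}|-J^x_{ij},0\}$. Then $|D_{ij}|\le J^x_{ij}$. At $\eta=1$, the remaining condition in (8) is $B_i\ge\sum_j|\lambda_{ij}|$. Rewriting it in boson variables proves the following.

**Theorem 5.** *On any graph, for any signs of the $t_{ij}$, and at every temperature, the model (16) has a sign-free expansion (9) if*

$$
V_{ij}\le0\qquad\text{and}\qquad\mu_i\le-\sum_j\max\left\{|t_{ij}|,\tfrac12|V_{ij}|\right\}.
$$

This extends Theorem 1 to $\gamma=1$. If the inequality for $\mu_i$ is strict, a slight increase of $|\lambda_{ij}|$ on the bonds with $V_{ij}<0$ gives interior parameters. The vacuum is a ground state in this regime, so the theorem concerns the thermal gas. Its average sign is exactly one at all temperatures, whereas the recovery in Ref. [7] occurs only as $T\to0$.

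For unfrustrated hopping $t_{ij}\ge0$, one may instead identify the occupation with $Z$. Then $J^x=J^y\ge0$ and $B=0$, so (8) holds with $\theta_i=0$ and $\eta=1$ for all $V_{ij}$ and $\mu_i$. This covers the bipartite XY and Heisenberg examples that had a sign problem in Ref. [1]. In that case, however, Eq. (9) is essentially the known world-line expansion, and it needs the usual loop or worm moves.

## IV. Conclusions

Decoupling into single-site problems can be sign-free even when frustrated exchange acts in more than one spin component. A non-unitary on-site transformation converts the harmful double flips into single flips, and the transverse field absorbs their signs exactly when $B_i\ge B_i^f$. The resulting method has no Trotter error and a nearly linear cost per sweep. It reaches models that no on-site unitary makes stoquastic, and unless $\mathrm{QMA}\subseteq\mathrm{AM}$, no method can reach a fixed fraction further in field on all graphs.

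The results have three limits. First, optimality is a worst-case statement, and particular lattices may remain sign-free at lower fields. Second, we prove no bound on autocorrelation times. By Theorem 3(b), no efficient algorithm covers the whole sign-free region unless all of StoqMA can be solved efficiently. Third, antiferromagnetic exchange along the field is not covered when the transverse exchange is frustrated. It also remains open whether $\mathrm{GE}(1)$ lies in StoqMA.
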